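# A Galois Connection for Discrete Optimisation over Countable Domains

Claude

*Autonomous unpublished manuscript*

**Abstract**

Over a finite domain, the cost functions that a valued constraint language can express are determined by its weighted, or fractional, polymorphisms. Many optimisation problems need an infinite domain, and it has been open whether this correspondence extends to languages with an oligomorphic automorphism group. We show that for every such language the cost functions improved by all fractional polymorphisms are exactly the pointwise limits of expressible ones. We also characterise the closed sets on the other side of the Galois connection.

The limits cannot be dropped, even for a single binary cost function, and this answers a question of Bodirsky, Semanišinová and Lutz in the negative. Nevertheless, fractional polymorphisms determine the complexity of a language up to nondeterministic polynomial-time reductions, and they determine whether it pp-constructs $K_3$. We use this to obtain an algebraic necessary condition for tractability.

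## 1 Introduction

A large part of discrete optimisation consists of minimising a sum of functions, each of which depends on only a few variables. The valued constraint satisfaction problem (VCSP) describes such problems by the set of functions that may occur in the sum, which is called a *valued constraint language*. The basic way to compare two languages is to simulate the functions of one by gadgets built from the other.

For finite domains, Cohen, Cooper, Creed, Jeavons and Živný [10] characterised this kind of simulation algebraically. They proved that a finite rational-valued language expresses a cost function, up to scaling and additive constants, precisely when that function is improved by all weighted polymorphisms of the language. They also described the sets of weighted polymorphisms generated by finitely many weightings. Fulla and Živný [12] extended both results to infinite generating sets, still over a finite domain, using real weights and topological closure. The algebraic approach eventually led to a complexity dichotomy for all finite domains [16, 14, 9, 19].

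Problems such as minimum feedback arc set and correlation clustering require an infinite domain. Their languages are highly symmetric: the automorphism group is *oligomorphic*, that is, it has finitely many orbits on tuples of each length. For classical constraint satisfaction, Bodirsky and Nešetřil [5] showed that this assumption is enough for polymorphisms to characterise expressibility.

Less is known for optimisation. Bodirsky, Semanišinová and Lutz [8] defined fractional polymorphisms in this setting as Borel probability measures on operations, and proved that they improve every expressible function. They asked whether the converse holds, and whether finitely supported measures suffice. The complexity classifications in [4, 7] were obtained without the converse, which is recorded as open in [4]. The closest result is due to Schneider and Viola [17]. For *finite-valued* languages over arbitrary domains, they identify the functions improved by all finitely supported weighted polymorphisms with a "local expressive power". This is defined by inequalities on finite sets of operations, and they show that over a finite domain it equals the closure of the expressive power.

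In this paper we establish the Galois connection for all oligomorphic groups. Languages may be infinite, and costs may be real or infinite. The functions improved by all fractional polymorphisms of a language are the pointwise limits of the functions it expresses (Theorem 5.6). The closed sets of fractional operations are generated by one superposition rule together with limits (Theorem 5.7).

Three features of the finite theory are lost. Limits are needed even for a language with one binary function (Theorem 7.1). Countably supported measures do not suffice (Theorem 7.2). Membership in the Galois closure is undecidable, even for one fixed group (Theorem 7.3). The first two results answer the questions of [8] mentioned above.

Since exact expressibility fails, the usual argument that polymorphisms determine complexity is not available. We show that two finite rational languages with the same fractional polymorphisms are still equivalent under nondeterministic polynomial-time reductions (Theorem 8.2), and that they agree on the hardness condition conjectured in [8] to be the boundary of tractability (Theorem 8.3). We do not prove that they are equivalent under deterministic polynomial-time reductions. Finally, we extend the pseudo-Siggers theorem of Barto and Pinsker [2] to valued languages (Theorem 8.4).

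The paper is organised as follows. Section 2 defines the VCSP, and Section 3 recalls what we need from the classical case. Sections 4 and 5 introduce the two sides of the Galois connection and state the main theorems, which are proved in Section 6. Section 7 shows that they are sharp, Section 8 treats complexity, and Section 9 lists open problems.

## 2 The Valued Constraint Satisfaction Problem

Throughout, $D$ is a non-empty finite or countably infinite set, and $G$ is an **oligomorphic** group of permutations of $D$: it has finitely many orbits on $D^r$ for every $r$. Taking $D$ finite and $G$ trivial gives the setting of [10, 12].

**Definition 2.1.** *A **weighted relation** of arity $r\ge1$ is a function $\varrho:D^r\to\mathbb R\cup\{\infty\}$ that is constant on each orbit of $G$. We write $\mathbf\Phi_G$ for the set of all weighted relations. A **language** is a subset of $\mathbf\Phi_G$.*

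A weighted relation takes only finitely many values. It is **rational** if its finite values are rational, and **crisp** if its values lie in $\{0,\infty\}$. We identify a crisp relation with the set of tuples on which it is zero. The crisp relation $\mathrm{Feas}(\varrho)$ consists of the tuples where $\varrho$ is finite, and $\mathrm{Opt}(\varrho)$ consists of the tuples in $\mathrm{Feas}(\varrho)$ where $\varrho$ is least.

**Definition 2.2.** *An **instance** $\mathcal P$ over a language $\Gamma$ consists of a finite set $V$ of variables and a finite multiset of constraints $\langle\sigma,\gamma\rangle$, where $\gamma\in\Gamma$ and $\sigma$ is a tuple of variables whose length is the arity of $\gamma$. The cost of an assignment $s:V\to D$ is*
$$\mathrm{Cost}_{\mathcal P}(s)=\sum_{\langle\sigma,\gamma\rangle}\gamma(s(\sigma)).$$
*For a finite rational language $\Gamma$, the problem $\mathrm{VCSP}(\Gamma)$ is to decide, given an instance and a rational threshold, whether some assignment has cost at most the threshold.*

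**Example 2.3.** Let $D=\mathbb Q$ and let $G$ be the group of increasing bijections. Put $\gamma(x,y)=0$ if $x<y$ and $\gamma(x,y)=1$ otherwise. Then $\mathrm{VCSP}(\{\gamma\})$ is the minimum feedback arc set problem.

**Definition 2.4.** *For an instance $\mathcal P$ and a list $L$ of its variables, possibly with repetitions, let*
$$\pi_L(\mathcal P)(\mathbf x)=\min\{\mathrm{Cost}_{\mathcal P}(s)\mid s(L)=\mathbf x\},$$
*where $\min\emptyset=\infty$. We write $\mathrm{Express}(\Gamma)$ for the set of all $a\,\pi_L(\mathcal P)+b$, where $\mathcal P$ is an instance over $\Gamma$, $a\in\mathbb Q_{>0}$ and $b\in\mathbb Q$.*

The minimum exists because $\mathrm{Cost}_{\mathcal P}$ takes finitely many values, and $\pi_L(\mathcal P)$ is again a weighted relation. Unlike [10], we include scaling and constants in $\mathrm{Express}(\Gamma)$.

## 3 Classical Constraint Satisfaction

We write $\mathbf O^{(k)}$ for the set of operations $D^k\to D$, and $e_1,\dots,e_k$ for the $k$-ary projections. Operations act on tuples coordinatewise. Thus, if $\mathbf x_1,\dots,\mathbf x_k\in D^r$ are the rows of a matrix, then $f(\mathbf x_1,\dots,\mathbf x_k)$ lists the values of $f$ on its columns. The superposition $f[g_1,\dots,g_\ell]$ is the operation $x\mapsto f(g_1(x),\dots,g_\ell(x))$.

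A **polymorphism** of a relational structure is an operation under which all its relations are closed. A relation is **pp-definable** in the structure if it can be defined using conjunction, equality and existential quantification. For structures with $G$-invariant relations, a non-empty relation is pp-definable exactly when it is closed under all polymorphisms [5].

**Definition 3.1.** *A crisp relation $E\subseteq D^d\times D^d$ is a **$K_3$-relation** if the digraph $(D^d,E)$ has homomorphisms both to and from the complete graph $K_3$.*

The following theorem will be used only in Section 8.

**Theorem 3.2** (Barto and Pinsker [2], with [1, 3, 6]). *Let $\mathfrak B$ be a structure on $D$ with $G$-invariant relations in which no $K_3$-relation is pp-definable. Then $\mathfrak B$ has a homomorphism to an induced substructure $\mathfrak C$, its model-complete core, which has a polymorphism $s$ and self-embeddings $\alpha,\beta$ satisfying*
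$$\alpha\, s(x,y,x,z,y,z)=\beta\, s(y,x,z,x,z,y)\quad\text{for all elements } x,y,z \text{ of }\mathfrak C .$$

## 4 Weighted Relational Clones

**Definition 4.1.** *A language $K$ is a **weighted relational clone** if it contains the empty unary relation, satisfies $\mathrm{Express}(K)\subseteq K$, and is closed under $\mathrm{Feas}$ and $\mathrm{Opt}$. The least weighted relational clone containing $\Gamma$ is denoted $\langle\Gamma\rangle$. We say that $\Gamma$ **pp-constructs $K_3$** if $\langle\Gamma\rangle$ contains a $K_3$-relation.*

For rational $\Gamma$, the set $\langle\Gamma\rangle$ is the valued relational clone of [8]. Our notion of pp-constructing $K_3$ also agrees with theirs, because a fractional homomorphism yields a homomorphism between the feasibility relations [4].

**Theorem 4.2** ([8]). *Let $\Gamma$ be a finite rational language. For every finite $\Delta\subseteq\langle\Gamma\rangle$ there is a polynomial-time many-one reduction from $\mathrm{VCSP}(\Delta)$ to $\mathrm{VCSP}(\Gamma)$. If $\Gamma$ pp-constructs $K_3$, then $\mathrm{VCSP}(\Gamma)$ is NP-hard.*

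We need one more closure operator.

**Definition 4.3.** *For a language $K$, let $\overline K$ be the set of weighted relations that are pointwise limits, in $\mathbb R\cup\{\infty\}$, of sequences from $K$. We call $K$ **closed** if $\overline K=K$.*

Finite values are allowed to converge to $\infty$. Limits therefore subsume both $\mathrm{Feas}$ and $\mathrm{Opt}$: if $\varrho$ is somewhere finite, then $\varrho/n\to\mathrm{Feas}(\varrho)$ and $n(\varrho-\min\varrho)\to\mathrm{Opt}(\varrho)$.

**Example 4.4.** Partition $D$ into four infinite sets $A,B_+,B_-,C$, and let $G$ consist of all permutations preserving each of them. Put $B=B_+\cup B_-$, and let $\mathrm{sg}(x)=\pm1$ for $x\in B_\pm$. Define
$$\gamma(x,y)=\begin{cases}0&\text{if }x\ne y\text{ and }x,y\in A,\\ \mathrm{sg}(x)\,\mathrm{sg}(y)&\text{if }x\ne y\text{ and }x,y\in B,\\ 1&\text{if }x\ne y\text{ and }x,y\in C,\\ \infty&\text{otherwise.}\end{cases}$$
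Let $\mathbf 1_C$ be the unary weighted relation equal to $1$ on $C$ and $0$ elsewhere.

For even $n$, take the instance with variables $v_1,\dots,v_n$ and a constraint $\gamma(v_i,v_j)$ for all $i<j$. An assignment of finite cost is injective and lies within one of $A$, $B$, $C$. Within $B$ its cost is $\frac12\big((\sum_i\mathrm{sg}(v_i))^2-n\big)$, which has minimum $-n/2$ whatever the sign of $v_1$. Projecting onto $v_1$ and dividing by $\binom n2$ gives the function with values
$$0\text{ on }A,\qquad -\tfrac1{n-1}\text{ on }B,\qquad 1\text{ on }C.$$
Hence $\mathbf 1_C\in\overline{\mathrm{Express}(\{\gamma\})}$.

## 5 Fractional Clones

We give $D$ the discrete topology and $\mathbf O^{(k)}$ the product topology.

**Definition 5.1** ([8]). *A $k$-ary **fractional operation** is a Borel probability measure $\omega$ on $\mathbf O^{(k)}$. It **improves** a weighted relation $\varrho$ of arity $r$ if, for all $\mathbf x_1,\dots,\mathbf x_k\in D^r$,*
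$$\mathbb E_{f\sim\omega}\,\varrho(f(\mathbf x_1,\dots,\mathbf x_k))\le\frac1k\sum_{i=1}^k\varrho(\mathbf x_i).\tag{1}$$
*The set of **fractional polymorphisms** of $\Gamma$, denoted $\mathrm{fPol}(\Gamma)$, consists of the fractional operations that improve every member of $\Gamma$. For a set $W$ of fractional operations, $\mathrm{Imp}(W)$ is the set of weighted relations improved by every member of $W$.*

We write $\omega(\mathbf x_1,\dots,\mathbf x_k)$ for the distribution of $f(\mathbf x_1,\dots,\mathbf x_k)$ when $f\sim\omega$. We say that $\omega_n\to\omega$ if each of these distributions converges pointwise on $D^r$. The set of limits of sequences from $W$ is denoted $\overline W$, and $W$ is **closed** if $\overline W=W$. The point mass at $t$ is denoted $\delta_t$, and $u_k$ is the uniform distribution on $e_1,\dots,e_k$.

**Example 5.2.** In Example 4.4, enumerate $A=\{a_1,a_2,\dots\}$ and choose distinct elements $b_i^+\in B_+$ and $b_i^-\in B_-$. Let $f$ fix every point outside $A$, and send each $a_i$ to $b_i^+$ or $b_i^-$ according to independent fair coins. The distribution $\omega_\infty$ of $f$ improves $\gamma$, since $\mathbb E\,\gamma(f(a_i),f(a_j))=0$ for $i\neq j$.

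The next definition adapts the proper superpositions of [10] to probability measures. A similar way of redistributing mass is used over finite domains in [15].

**Definition 5.3.** *Let $\omega$ be an $\ell$-ary fractional operation, and let $\mu,\nu_1,\dots,\nu_\ell$ be $k$-ary ones. Write $\omega[\nu_1,\dots,\nu_\ell]$ for the distribution of $f[g_1,\dots,g_\ell]$, where $f\sim\omega$ and $g_j\sim\nu_j$ are independent. If $\lambda\ge0$ and $\frac\lambda\ell\sum_j\nu_j\le\mu$ as measures, then*
$$\mu-\frac\lambda\ell\sum_{j=1}^\ell\nu_j+\lambda\,\omega[\nu_1,\dots,\nu_\ell]\tag{2}$$
*is a fractional operation, called a **proper superposition** of $\omega$ with $\mu$.*

**Definition 5.4.** *A **fractional clone** is a set of fractional operations that contains $u_k$ for all $k$ and $\delta_g$ for all $g\in G$, and contains every proper superposition of two of its members. The measures $\nu_j$ are not required to be members. The least fractional clone containing $W$ is denoted $\mathrm{fClone}(W)$.*

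**Remark 5.5.** The $k$-ary members of a fractional clone form a convex set. Indeed, taking $\mu=u_k$ and $\nu_j=\delta_{e_j}$ in (2) gives $(1-\lambda)u_k+\lambda\omega$. A second step of the same kind replaces the remaining $(1-\lambda)u_k$ by $(1-\lambda)\omega'$.

We can now state the main results.

**Theorem 5.6.** *For every oligomorphic group $G$ and every $\Gamma\subseteq\mathbf\Phi_G$,*
$$\mathrm{Imp}(\mathrm{fPol}(\Gamma))=\overline{\langle\Gamma\rangle}=\overline{\mathrm{Express}(\Gamma)}.$$

**Theorem 5.7.** *For every oligomorphic group $G$ and every set $W$ of fractional operations,*
$$\mathrm{fPol}(\mathrm{Imp}(W))=\overline{\mathrm{fClone}(W)}.$$

Together with Propositions 6.1 and 6.3 below, these theorems show that $\mathrm{fPol}$ and $\mathrm{Imp}$ are mutually inverse bijections between closed weighted relational clones and closed fractional clones. Restricting $\mathrm{Imp}$ to $\mathbf\Phi_G$ loses nothing in Theorem 5.6, since any function improved by all $\delta_g$ with $g\in G$ is constant on orbits.

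## 6 Proofs of Theorems 5.6 and 5.7

We begin with the easy inclusion, in a form that will also be needed in Section 7. A sequence $(\omega_n)$ of $k$-ary fractional operations **eventually improves** $\varrho$ if, for each choice of $\mathbf x_1,\dots,\mathbf x_k$, inequality (1) holds for all but finitely many $\omega_n$. For constant sequences, the first assertion below is in [8].

**Proposition 6.1.** *The weighted relations eventually improved by a given sequence form a weighted relational clone. For every $W$, the set $\mathrm{Imp}(W)$ is a closed weighted relational clone.*

*Proof.* Inequality (1) is trivial unless every $\varrho(\mathbf x_i)$ is finite. It is unaffected by positive scaling and by adding constants.

Let $\varrho=\pi_L(\mathcal P)$, where the relations in $\mathcal P$ are eventually improved. Choose assignments $s_i$ with $s_i(L)=\mathbf x_i$ and cost $\varrho(\mathbf x_i)$. For every operation $f$,
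$$\varrho(f(\mathbf x_1,\dots,\mathbf x_k))\le\mathrm{Cost}_{\mathcal P}(f(s_1,\dots,s_k)).$$
For large $n$, the measure $\omega_n$ satisfies (1) for each of the finitely many constraints $\langle\sigma,\gamma\rangle$, at the tuples $s_1(\sigma),\dots,s_k(\sigma)$. Adding these inequalities gives (1) for $\varrho$.

If (1) holds and all $\mathbf x_i$ lie in $\mathrm{Feas}(\varrho)$, then the expectation is finite, so $f(\mathbf x_1,\dots,\mathbf x_k)\in\mathrm{Feas}(\varrho)$ almost surely. If all $\mathbf x_i$ lie in $\mathrm{Opt}(\varrho)$, then the expectation is at most $\min\varrho$, so $f(\mathbf x_1,\dots,\mathbf x_k)\in\mathrm{Opt}(\varrho)$ almost surely. This proves the first assertion.

It follows that $\mathrm{Imp}(W)$ is an intersection of weighted relational clones. For fixed $\omega$ and $\mathbf x_1,\dots,\mathbf x_k$, each side of (1) is a finite positive combination of values of $\varrho$ on orbits. Both sides are therefore continuous in $\varrho$, and $\mathrm{Imp}(W)$ is closed. □

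The next lemma takes the place of Farkas' Lemma in [10]. It uses the standard device of compactness modulo $G$, as in [5, 6]. A **test** is a function on $\mathbf O^{(k)}$ of the form $f\mapsto\psi(f(\mathbf x_1,\dots,\mathbf x_k))$ with $\psi\in\mathbf\Phi_G$. Equivalently, it is a function to $\mathbb R\cup\{\infty\}$ that depends on finitely many values of $f$ and is unchanged when $f$ is replaced by $g\circ f$ with $g\in G$.

**Lemma 6.2.** *Let $\mathcal H$ be a set of tests on $\mathbf O^{(k)}$. Suppose that for all $h_1,\dots,h_m\in\mathcal H$ and all positive integers $\lambda_1,\dots,\lambda_m$ there is an operation $f$ with $\sum_j\lambda_jh_j(f)\le0$. Then some fractional operation $\omega$ satisfies $\mathbb E_\omega h\le0$ for all $h\in\mathcal H$.*

*Proof.* Let $V_1\subseteq V_2\subseteq\cdots$ be finite sets with union $D^k$, and let $X_n$ be the finite set of orbits of $G$ on $D^{V_n}$. Restriction gives maps $X_{n+1}\to X_n$. Let $\Omega$ be the space of sequences $(p_n)$, where $p_n$ is a probability distribution on $X_n$ and $p_{n+1}$ restricts to $p_n$. This space is compact.

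A test $h$ is a function on $X_n$ for all large $n$. The condition $\mathbb E_{p_n}h\le0$ does not depend on which such $n$ is used. It says that $p_n$ vanishes where $h=\infty$ and satisfies a weak linear inequality, so it defines a closed set $\Omega_h\subseteq\Omega$.

We show that finitely many of these sets always intersect. Regard $h_1,\dots,h_m$ as functions on a common $X_n$, and let $Y\subseteq X_n$ be the set where all of them are finite. By hypothesis $Y\neq\emptyset$. By the minimax theorem for the real matrix $(h_j(y))$, one of the following holds:

- some distribution $p$ on $Y$ has $\mathbb E_ph_j\le0$ for all $j$;
- some $\lambda_1,\dots,\lambda_m\ge0$ have $\sum_j\lambda_jh_j>0$ everywhere on $Y$.

In the second case we may perturb and scale the $\lambda_j$ to make them positive integers. The sum is then positive on $Y$ and infinite elsewhere, contrary to the hypothesis. So the first case holds. For each $y\in Y$ choose an operation whose restriction to $V_n$ lies in $y$, and give it probability $p(y)$. This yields a point of $\Omega_{h_1}\cap\dots\cap\Omega_{h_m}$.

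By compactness, some $(p_n)$ lies in every $\Omega_h$. Choose a representative $t_o$ of each orbit $o\in X_n$, by induction on $n$, so that representatives restrict to representatives. This is possible because an arbitrary member of $o$ can be moved by an element of $G$ until its restriction is the representative already chosen. The distributions $\sum_{o\in X_n}p_n(o)\delta_{t_o}$ on $D^{V_n}$ are then consistent. By Kolmogorov's extension theorem they are the marginals of a Borel probability measure on $\mathbf O^{(k)}$, and this is the required $\omega$. □

For a language $\Gamma$, let $\mathcal H^{(k)}_\Gamma$ be the set of tests
$$f\mapsto\gamma(f(\mathbf t_1,\dots,\mathbf t_k))-\frac1k\sum_i\gamma(\mathbf t_i),\qquad\gamma\in\Gamma,\quad\mathbf t_1,\dots,\mathbf t_k\in\mathrm{Feas}(\gamma).$$
A $k$-ary fractional operation lies in $\mathrm{fPol}(\Gamma)$ exactly when all these tests have non-positive expectation. Each of them has expectation zero under $u_k$.

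We now prove Theorem 5.6. The gadget, whose variables are elements of $D^k$, is the one used in [10]. An approximate version of it for finite domains appears in [17].

*Proof of Theorem 5.6.* By Proposition 6.1,
$$\overline{\mathrm{Express}(\Gamma)}\subseteq\overline{\langle\Gamma\rangle}\subseteq\mathrm{Imp}(\mathrm{fPol}(\Gamma)).$$
Let $\varrho\in\mathrm{Imp}(\mathrm{fPol}(\Gamma))$. If $\varrho$ is identically $\infty$, it is a limit of constant functions, which are expressible. Otherwise, let $\mathbf x_1,\dots,\mathbf x_k$ represent the orbits contained in $\mathrm{Feas}(\varrho)$, and put $a=\frac1k\sum_i\varrho(\mathbf x_i)$.

Fix $\varepsilon>0$ and a real number $M\ge\max_i\varrho(\mathbf x_i)$. Put $\varrho_M=\min(\varrho,M)$, and consider the test
$$h_0(f)=a+\varepsilon-\varrho_M(f(\mathbf x_1,\dots,\mathbf x_k)).$$
Every $k$-ary fractional polymorphism of $\Gamma$ improves $\varrho$, so it gives $h_0$ expectation at least $\varepsilon$. Hence the conclusion of Lemma 6.2 fails for $\mathcal H^{(k)}_\Gamma\cup\{h_0\}$. It follows that there are $h_1,\dots,h_m\in\mathcal H^{(k)}_\Gamma$, positive integers $\lambda_1,\dots,\lambda_m$ and an integer $\lambda_0\ge0$ such that
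$$\lambda_0h_0(f)+\sum_{j=1}^m\lambda_jh_j(f)>0\quad\text{for all }f\in\mathbf O^{(k)}.\tag{3}$$
Taking the expectation under $u_k$ shows that $\lambda_0>0$.

Each $h_j$ with $j\geq1$ comes from a relation $\gamma_j\in\Gamma$ and a matrix with $k$ rows. Let $\sigma_j$ be the list of columns of that matrix, and let $L$ be the list of columns of the matrix with rows $\mathbf x_1,\dots,\mathbf x_k$. Let $\mathcal P$ be the instance whose variables are all these columns, with $\lambda_j$ copies of $\langle\sigma_j,\gamma_j\rangle$ for each $j\ge1$. Its assignments are precisely the restrictions of $k$-ary operations. With $b=\frac1k\sum_i\mathrm{Cost}_{\mathcal P}(e_i)$, which is finite, we have
$$\sum_{j=1}^m\lambda_jh_j(f)=\mathrm{Cost}_{\mathcal P}(f)-b.$$

Put $\psi=(\pi_L(\mathcal P)-b)/\lambda_0+a$. Inequality (3) gives $\psi\ge\varrho_M-\varepsilon$ everywhere. Since $e_i(L)=\mathbf x_i$, we also have $\frac1k\sum_i\psi(\mathbf x_i)\le a$. Thus the $k$ numbers $\psi(\mathbf x_i)-\varrho(\mathbf x_i)$ are each at least $-\varepsilon$, and their sum is at most zero. Consequently
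$$|\psi-\varrho|\le k\varepsilon\ \text{ on }\mathrm{Feas}(\varrho),\qquad\psi\ge M-\varepsilon\ \text{ elsewhere}.$$
Changing the additive constant by at most $\varepsilon$ makes it rational, and so puts $\psi$ in $\mathrm{Express}(\Gamma)$. Letting $\varepsilon\to0$ and $M\to\infty$ completes the proof. □

We turn to the other side of the connection.

**Proposition 6.3.** *For every language $\Gamma$, the set $\mathrm{fPol}(\Gamma)$ is a closed fractional clone.*

*Proof.* It contains every $u_k$ and every $\delta_g$ with $g\in G$. Fix $\varrho\in\Gamma$ and $\mathbf x_1,\dots,\mathbf x_k\in\mathrm{Feas}(\varrho)$, and write $c(\nu)=\mathbb E_{g\sim\nu}\,\varrho(g(\mathbf x_1,\dots,\mathbf x_k))$.

Consider (2) with $\mu,\omega\in\mathrm{fPol}(\Gamma)$ and $\lambda>0$. Since $c(\mu)$ is finite, so is each $c(\nu_j)$. Apply (1) for $\omega$ to the tuples $g_j(\mathbf x_1,\dots,\mathbf x_k)$, and integrate over $g_1,\dots,g_\ell$. This gives $c(\omega[\nu_1,\dots,\nu_\ell])\le\frac1\ell\sum_jc(\nu_j)$, so the value of $c$ on (2) is at most $c(\mu)$.

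Finally, $\varrho$ is bounded below. If $\omega_n\to\omega$, then $c(\omega)\le\liminf c(\omega_n)$ by Fatou's lemma. □

The difficulty in Theorem 5.7 is that a separation argument produces a sum of superpositions which need not be proper. We deal with this by first putting a little mass on every available orbit, and then carrying out the superpositions in small steps.

*Proof of Theorem 5.7.* Let $U=\mathrm{fClone}(W)$. Proposition 6.3 gives $\overline U\subseteq\mathrm{fPol}(\mathrm{Imp}(W))$. Conversely, let $\mu\in\mathrm{fPol}(\mathrm{Imp}(W))$ have arity $k$. Since $W\subseteq U$, the measure $\mu$ improves every member of $\mathrm{Imp}(U)$.

Fix $\mathbf x_1,\dots,\mathbf x_k\in D^r$, abbreviated $\mathbf x$. Let $\mathcal Q$ be the $\ell^1$-closure of $\{\nu(\mathbf x)\mid\nu\in U\text{ of arity }k\}$. It is convex by Remark 5.5. It suffices to show that $\mu(\mathbf x)\in\mathcal Q$, because applying this to matrices whose columns exhaust $D^k$ gives a sequence in $U$ converging to $\mu$.

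*Step 1: moving mass.* Let $\omega\in U$ have arity $\ell$, let $\mathbf t_1,\dots,\mathbf t_\ell\in D^r$, and put
$$v=\omega(\mathbf t_1,\dots,\mathbf t_\ell)-\frac1\ell\sum_j\delta_{\mathbf t_j}.\tag{4}$$
We claim that if $p\in\mathcal Q$, $\lambda>0$ and $\frac\lambda\ell\sum_j\delta_{\mathbf t_j}\le p$, then $p+\lambda v\in\mathcal Q$.

First suppose that $p=\nu(\mathbf x)$ with $\nu\in U$. Let $\nu_j$ be $\nu$ conditioned on the event $g(\mathbf x)=\mathbf t_j$. Then $\frac\lambda\ell\sum_j\nu_j\le\nu$, and the corresponding proper superposition has distribution $p+\lambda v$ at $\mathbf x$. For general $p$, apply this to a sequence approximating $p$, with any fixed $0<\lambda'<\lambda$ in place of $\lambda$, and then let $\lambda'\to\lambda$.

*Step 2: passing to orbits.* Write $[p]$ for the vector of masses that $p$ gives to the orbits on $D^r$. We claim that if $p\in\mathcal Q$ and $q$ is a distribution with $[q]=[p]$, then $q\in\mathcal Q$.

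Step 1 with $\omega=\delta_g$ allows us to transfer mass between two tuples in the same orbit. For each orbit $O$ of positive mass and all $\mathbf t,\mathbf t'\in O$, transfer $p(\mathbf t)q(\mathbf t')/p(O)$ from $\mathbf t$ to $\mathbf t'$. Perform these countably many transfers in turn. The total removed from $\mathbf t$ never exceeds $p(\mathbf t)$, so each transfer is allowed, and the resulting distributions converge to $q$ in $\ell^1$.

Hence membership in $\mathcal Q$ depends only on $[p]$. The set $Q=\{[p]\mid p\in\mathcal Q\}$ is convex. It is also closed, as one sees by placing all mass on fixed orbit representatives.

Let $S$ be the set of orbits on which some member of $Q$ is positive, and let $T\subseteq D^r$ be their union. Then $T$ contains every $\mathbf x_i$. By convexity, some $z^*\in Q$ is positive on all of $S$. Let $\mathcal M$ be the set of vectors $[v]$, where $v$ is as in (4) and all $\mathbf t_j$ lie in $T$. Then
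$$z\in Q,\quad m\in\mathcal M,\quad 0\le\lambda\le\min_{O\in S}z(O)\quad\Longrightarrow\quad z+\lambda m\in Q.\tag{5}$$
Indeed, we can choose $p$ with $[p]=z$ and $p\ge\frac\lambda\ell\sum_j\delta_{\mathbf t_j}$, and apply Step 1.

*Step 3: separation.* Applying (5) to $z^*$ shows that every $m\in\mathcal M$ vanishes outside $S$. Thus the crisp relation $T$ belongs to $\mathrm{Imp}(U)$, and so $z_1=[\mu(\mathbf x)]$ also vanishes outside $S$. Put $z_0=[u_k(\mathbf x)]\in Q$.

We claim that $z_1-z_0$ lies in the closure of the convex cone generated by $\mathcal M$. If not, some $c\in\mathbb R^S$ satisfies $c\cdot m\le0$ for all $m\in\mathcal M$ and $c\cdot(z_1-z_0)>0$. Let $\varrho$ equal $c(O)$ on each $O\in S$ and $\infty$ outside $T$. Then $\varrho\in\mathrm{Imp}(U)$, but $\mu$ violates (1) for $\varrho$ at $\mathbf x$. This is a contradiction.

*Step 4: small steps.* Fix $0<\eta<1$, and put $y_i=(1-\eta)z_i+\eta z^*$ for $i=0,1$. Then $y_0\in Q$, and for some $\beta>0$ both $y_0$ and $y_1$ are at least $3\beta$ on $S$. By Step 3, we can approximate $y_1-y_0$ as closely as we wish by a vector
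$$w=\sum_{i=1}^Na_im_i,\qquad a_i\ge0,\quad m_i\in\mathcal M.$$
When the error is at most $\beta$ in each coordinate, every point of the segment from $y_0$ to $y_0+w$ is at least $2\beta$ on $S$.

Choose $n$ with $\sum_ia_i/n\le\beta$. Starting at $y_0$, add $(a_1/n)m_1,\dots,(a_N/n)m_N$ in turn, and perform this round $n$ times. The entries of each $m_i$ lie in $[-1,1]$, so every intermediate point is within $\beta$ of the segment in each coordinate. It is therefore at least $\beta$ on $S$, and (5) applies at every step. Hence $y_0+w\in Q$.

Since $Q$ is closed, $y_1\in Q$. Letting $\eta\to0$ gives $z_1\in Q$, and Step 2 gives $\mu(\mathbf x)\in\mathcal Q$. □

## 7 Sharpness of the Galois Connection

We first show that the closure in Theorem 5.6 is necessary. The proof uses the classical fact that finitely many exchangeable signs can be negatively correlated, whereas infinitely many cannot (see [11]).

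**Theorem 7.1.** *Let $\gamma$ be the binary weighted relation of Example 4.4. The weighted relation $\mathbf 1_C$ and the crisp relation $A\cup B$ are improved by every fractional polymorphism of $\{\gamma\}$, but neither belongs to $\langle\{\gamma\}\rangle$.*

*Proof.* We have $A\cup B=\mathrm{Opt}(\mathbf 1_C)$, so the first assertion follows from Example 4.4 and Proposition 6.1.

Let $a_i$ and $b_i^\pm$ be as in Example 5.2, and choose distinct $c_1,c_2,\ldots\in C$. For even $n$, let $\omega_n$ be the distribution of the following unary operation $f$, which fixes every point other than $a_1,\dots,a_n$.

- With probability $1/n$, put $f(a_i)=c_i$ for all $i\le n$.
- Otherwise, choose signs $\sigma_1,\dots,\sigma_n$ uniformly subject to $\sum_i\sigma_i=0$, and put $f(a_i)=b_i^{\sigma_i}$.

For distinct $i,j\le n$ we have $\mathbb E\,\sigma_i\sigma_j=-1/(n-1)$, and so
$$\mathbb E\,\gamma(f(a_i),f(a_j))=\frac1n-\Big(1-\frac1n\Big)\frac1{n-1}=0=\gamma(a_i,a_j).$$
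Every other pair in $\mathrm{Feas}(\gamma)$ either lies outside $A$ and is fixed by $f$, or is of this form once $n$ is large. Hence $(\omega_n)$ eventually improves $\gamma$. By Proposition 6.1, it eventually improves every member of $\langle\{\gamma\}\rangle$.

However, for every $n$ we have $f(a_1)\in C$ with positive probability. So (1) fails at $a_1$ for every $n$, both for $\mathbf 1_C$ and for $A\cup B$. □

The same language shows that general Borel measures are needed.

**Theorem 7.2.** *Let $\gamma$ be as in Example 4.4. The crisp unary relation $A$ is improved by every fractional polymorphism of $\{\gamma\}$ that is concentrated on a countable set, but not by every fractional polymorphism.*

*Proof.* The fractional polymorphism $\omega_\infty$ of Example 5.2 does not improve $A$.

Let $\omega$ be a $k$-ary fractional polymorphism concentrated on a countable set. Every $f$ with $\omega(\{f\})>0$ preserves $\mathrm{Feas}(\gamma)$. Given two points of $A^k$, some third point of $A^k$ differs from both in every coordinate. Hence such an $f$ maps all of $A^k$ into just one of $A$, $B$, $C$. Let $\mathcal B$ be the event that it maps $A^k$ into $B$, and let $\kappa$ be the probability that it maps $A^k$ into $C$.

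Put $\xi_i(f)=\mathrm{sg}(f(a_i,\dots,a_i))$ on $\mathcal B$, and $\xi_i(f)=0$ elsewhere. For $i\ne j$, inequality (1) gives $\kappa+\mathbb E\,\xi_i\xi_j\le0$. For any set $I$ of $n$ indices it follows that
$$0\le\mathbb E\Big(\sum_{i\in I}\xi_i\Big)^2\le n-n(n-1)\kappa.$$
Letting $n\to\infty$ gives $\kappa=0$. Suppose that some $f\in\mathcal B$ has mass $p>0$. We can choose arbitrarily large $I$ on which $\xi_i(f)$ is constant. The middle term is then at least $pn^2$, which is impossible for $n>1/p$. So almost every $f$ maps $A^k$ into $A$. □

Over a finite domain, membership in the Galois closure of a finite rational language is decidable [10, Remark 6.3]. To see that this fails here, partition $D$ into infinite sets $A,B,C$, and let $B$ carry the countable random graph. This graph is homogeneous, and every countable graph embeds in it. Let $G$ be the group of permutations that preserve the three sets and the graph. The orbit of a tuple is determined by its equalities, its adjacencies and the parts containing its entries. A rational weighted relation is therefore given by a finite table.

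**Theorem 7.3.** *For this group $G$, it is undecidable whether a given rational $\gamma\in\mathbf\Phi_G$ satisfies $\mathbf 1_C\in\mathrm{Imp}(\mathrm{fPol}(\{\gamma\}))$.*

*Proof.* For finite graphs $H$ and $X$, let $t(H,X)$ be the probability that a uniformly random map from the vertices of $H$ to those of $X$ is a homomorphism. Hatami and Norine [13] proved that it is undecidable, given graphs $H_1,\dots,H_m$ and integers $c_1,\dots,c_m$, whether
$$\tau(X):=\sum_ic_i\,t(H_i,X)\ge0\quad\text{for all finite graphs }X.\tag{6}$$

By adding isolated vertices, we may assume that every $H_i$ has vertex set $\{1,\dots,r\}$, with $r\ge2$. For a graph $Y$ on this set, let $F(Y)$ be the sum of those $c_i$ for which every edge of $H_i$ is an edge of $Y$. For an $r$-tuple $\mathbf y$ of vertices of $X$, let $X[\mathbf y]$ be the graph in which $i$ and $j$ are adjacent when $y_i$ and $y_j$ are. Then $\tau(X)$ is the average of $F(X[\mathbf y])$ over all $\mathbf y$. If $\min F\ge0$ then (6) holds, so we may assume that $\min F<0$.

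For a tuple $\mathbf x\in D^r$ with distinct entries, let $\gamma(\mathbf x)$ be $0$ if $\mathbf x\in A^r$, be $F(B[\mathbf x])$ if $\mathbf x\in B^r$, and be $1$ if $\mathbf x\in C^r$. Let $\gamma$ be $\infty$ on all other tuples. We show that $K=\mathrm{Imp}(\mathrm{fPol}(\{\gamma\}))$ contains $\mathbf 1_C$ exactly when (6) holds. We write a unary relation as the triple of its values on $A,B,C$.

Suppose that (6) holds. Take $n\ge r$ variables, with a constraint $\gamma$ on every $r$-tuple of distinct variables. Projecting onto one variable and dividing by the number of constraints gives $(0,\tau_n,1)\in K$. Here $\tau_n$ is the minimum, over graphs $X$ with $n$ vertices, of the average of $F(X[\mathbf y])$ over injective $\mathbf y$.

A random $\mathbf y$ is injective with probability tending to one, so $\liminf\tau_n\ge0$. The sequence $(\tau_n)$ is bounded and $K$ is closed, so $(0,\tau_*,1)\in K$ for some $\tau_*\ge0$. Projecting a single constraint gives $(0,\min F,1)\in K$. A convex combination of these two relations is $\mathbf 1_C=(0,0,1)$, which therefore lies in $K$.

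Conversely, suppose that $\tau(X)=-\theta<0$. Consider the graph on $A\times V(X)$ in which $(a,y)$ and $(a',y')$ are adjacent when $y$ and $y'$ are, and fix an embedding $\iota$ of it in $B$. Define a random unary operation $f$ that fixes every point outside $A$.

- With probability $\theta/(1+\theta)$, it maps $A$ into $C$ by a fixed injection.
- Otherwise, it maps each $a\in A$ to $\iota(a,y_a)$, where the $y_a$ are independent uniformly random vertices of $X$.

For injective $\mathbf x\in A^r$ we have $\mathbb E\,\gamma(f(\mathbf x))=(\theta-\theta)/(1+\theta)=0$. So the distribution of $f$ improves $\gamma$. It does not improve $\mathbf 1_C$. □

## 8 Consequences for Complexity

By Theorem 7.1, we cannot simply combine the Galois connection with Theorem 4.2. Instead we use the following lemma, which extracts an exactly expressible relation from a limit.

**Lemma 8.1.** *Let $\varrho\in\mathrm{Imp}(\mathrm{fPol}(\Gamma))$ be somewhere finite, and invariant under a group $\Sigma$ of permutations of its arguments. Then $\langle\Gamma\rangle$ contains a non-empty $\Sigma$-invariant crisp relation $R\subseteq\mathrm{Opt}(\varrho)$.*

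*Proof.* By Theorem 5.6, there are $\psi_n\in\langle\Gamma\rangle$ with $\psi_n\to\varrho$. Averaging over $\Sigma$, we may assume that each $\psi_n$ is $\Sigma$-invariant. There are finitely many orbits, so for large $n$ every value of $\psi_n$ on $\mathrm{Opt}(\varrho)$ is finite and smaller than every value outside it. Take $R=\mathrm{Opt}(\psi_n)$. □

A *nondeterministic polynomial-time reduction* is a nondeterministic polynomial-time machine that outputs a yes-instance on some computation path exactly when its input is a yes-instance.

**Theorem 8.2.** *Let $\Gamma$ and $\Delta$ be finite rational languages with $\mathrm{fPol}(\Gamma)\subseteq\mathrm{fPol}(\Delta)$. Then there is a nondeterministic polynomial-time reduction from $\mathrm{VCSP}(\Delta)$ to $\mathrm{VCSP}(\Gamma)$.*

*In particular, $\mathrm{fPol}(\Gamma)$ determines whether $\mathrm{VCSP}(\Gamma)$ is in NP, is in $\Sigma^p_i$ for any given $i\ge1$, is in PSPACE, or is decidable.*

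*Proof.* Put $K=\mathrm{Imp}(\mathrm{fPol}(\Gamma))$, so that $\Delta\subseteq K$. Call a non-empty crisp relation in $\langle\Gamma\rangle$ *minimal* if it properly contains no other such relation. There are finitely many minimal relations of each arity.

First, every $\varrho\in K$ is constant on each minimal relation $R$ of the same arity. Indeed, let $\psi\in\langle\Gamma\rangle$. Either $\psi$ is infinite throughout $R$, or $\mathrm{Opt}(\psi+R)$ is a non-empty subset of $R$ and hence equals $R$. So $\psi$ is constant on $R$, and the claim follows by Theorem 5.6. We write $\varrho(R)$ for the constant value.

Now let $\mathcal P$ be an instance over $\Delta$ with constraints $\langle\sigma_j,\varrho_j\rangle$. The reduction guesses a minimal relation $R_j$ of the right arity for each constraint. It rejects if $\sum_j\varrho_j(R_j)$ exceeds the threshold. Otherwise it forms the crisp instance with constraints $\langle\sigma_j,R_j\rangle$ and threshold $0$, and translates it to $\mathrm{VCSP}(\Gamma)$ by Theorem 4.2. Only finitely many relations and values are involved, so they can be built into the machine. Any assignment satisfying the crisp instance has cost $\sum_j\varrho_j(R_j)$ in $\mathcal P$, so the reduction is sound.

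Conversely, suppose that $\mathcal P$ has an assignment within the threshold. Its cost function belongs to $K$. By Lemma 8.1, some minimal relation $Z$ consists of optimal assignments. Let $R_j$ be the projection of $Z$ onto $\sigma_j$.

This projection is minimal. For suppose that $R\subseteq R_j$ is non-empty and lies in $\langle\Gamma\rangle$. Imposing $R$ on $\sigma_j$ gives a non-empty subset of $Z$ in $\langle\Gamma\rangle$. That subset must be $Z$, so $R=R_j$. With these guesses the crisp instance is satisfiable, and $\sum_j\varrho_j(R_j)$ is the optimum of $\mathcal P$. □

The standard hardness condition is preserved exactly.

**Theorem 8.3.** *A language $\Gamma$ pp-constructs $K_3$ if and only if $\mathrm{Imp}(\mathrm{fPol}(\Gamma))$ contains a $K_3$-relation.*

*Proof.* One direction follows from Proposition 6.1. For the other, let $E\in\mathrm{Imp}(\mathrm{fPol}(\Gamma))$ be a $K_3$-relation on $D^d$, and put
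$$\varrho(\mathbf y_1,\mathbf y_2,\mathbf y_3)=\sum_{i\ne j}E(\mathbf y_i,\mathbf y_j).$$
This is a non-empty crisp relation, invariant under permuting its three blocks of arguments. By Lemma 8.1, it contains a non-empty relation $R\in\langle\Gamma\rangle$ with the same invariance.

Let $E'\in\langle\Gamma\rangle$ be the projection of $R$ onto the first two blocks. Since $E'\subseteq E$, the digraph $(D^d,E')$ maps to $K_3$. For any $(\mathbf y_1,\mathbf y_2,\mathbf y_3)\in R$, all six pairs $(\mathbf y_i,\mathbf y_j)$ with $i\neq j$ lie in $E'$. So $K_3$ also maps to $(D^d,E')$. □

It is conjectured in [8, Conjecture 9.3] that a finite rational language whose automorphism group is that of a reduct of a finitely bounded homogeneous structure is tractable unless it pp-constructs $K_3$. By Theorem 8.3, this proposed boundary depends only on fractional polymorphisms. We now show what kind of fractional polymorphism must exist on its tractable side.

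Fix $\Gamma$. Write $\mathbf t\equiv\mathbf t'$ if the tuples $\mathbf t$ and $\mathbf t'$ lie in exactly the same crisp relations of $\mathrm{Imp}(\mathrm{fPol}(\Gamma))$. When every orbit of $G$ is expressible, this just means that they lie in the same orbit. Call $f\in\mathbf O^{(6)}$ **pseudo-Siggers** for $\Gamma$ if
$$f(\mathbf x,\mathbf y,\mathbf x,\mathbf z,\mathbf y,\mathbf z)\equiv f(\mathbf y,\mathbf x,\mathbf z,\mathbf x,\mathbf z,\mathbf y)\tag{7}$$
for all tuples $\mathbf x,\mathbf y,\mathbf z$ of equal length. For a permutation $\pi\in S_6$, let $f^\pi$ be $f$ with its arguments permuted by $\pi$.

**Theorem 8.4.** *If $\Gamma$ does not pp-construct $K_3$, then it has a $6$-ary fractional polymorphism $\omega$ such that, for $\omega$-almost every $f$, some $f^\pi$ is pseudo-Siggers for $\Gamma$.*

Over finite domains, Kozik and Ochremiak [16] obtain the stronger conclusion that there is a cyclic fractional polymorphism. The indexing of arguments by the arcs of a triangle used below goes back to Siggers [18].

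*Proof.* Let $K=\mathrm{Imp}(\mathrm{fPol}(\Gamma))$, and let $\mathfrak B$ be the structure formed by the crisp relations in $K$. Every relation pp-definable in $\mathfrak B$ lies in $K$. By Theorem 8.3, none is a $K_3$-relation, so Theorem 3.2 applies. Let $q$ be the operation that applies the homomorphism $\mathfrak B\to\mathfrak C$ to each argument and then applies $s$. It is a polymorphism of $\mathfrak B$. Since $\alpha$ and $\beta$ are embeddings, $q$ is pseudo-Siggers for $\Gamma$.

Let $\mathcal S$ be the set of operations $f$ for which some $f^\pi$ is pseudo-Siggers. For finite non-empty $I\subseteq D$, let $\mathcal S_I$ be the set of $f$ for which some $f^\pi$ satisfies (7) for all tuples with entries in $I$. The function equal to $0$ on $\mathcal S_I$ and $\infty$ elsewhere is a test. As $S_6$ is finite, $\mathcal S$ is the intersection of the sets $\mathcal S_I$ along an increasing sequence exhausting $D$.

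We apply Lemma 6.2 to these tests together with $\mathcal H^{(6)}_\Gamma$. It is enough to show that, for every finite sum $H$ of members of $\mathcal H^{(6)}_\Gamma$, some $f\in\mathcal S$ has $H(f)\le0$.

Put $H^*(f)=\sum_{\pi\in S_6}H(f^\pi)$, and let $\mathcal Z$ be the set of operations minimising $H^*$. Since $H^*(e_1)=120\sum_iH(e_i)=0$, we have $H^*\le0$ on $\mathcal Z$. By symmetry, $\mathcal Z$ is closed under permuting arguments. Up to a constant, $H^*$ is the cost function of an instance over $\Gamma$ whose variables are elements of $D^6$. The optimal assignments of that instance form a relation of $\mathfrak B$, which $q$ preserves. Hence $q[g_1,\dots,g_6]\in\mathcal Z$ whenever $g_1,\dots,g_6\in\mathcal Z$.

For tuples $\mathbf x,\mathbf y,\mathbf z$, consider the three lists
$$w_1=(\mathbf x,\mathbf y,\mathbf x,\mathbf z,\mathbf y,\mathbf z),\qquad w_2=(\mathbf y,\mathbf x,\mathbf z,\mathbf x,\mathbf z,\mathbf y),\qquad w_3=(\mathbf z,\mathbf z,\mathbf y,\mathbf y,\mathbf x,\mathbf x).$$
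For $i\ne j$, reading $w_i$ and $w_j$ position by position gives each ordered pair of distinct letters exactly once. Choose $g\in\mathcal Z$. Permuting its arguments therefore gives operations $g_{ij}\in\mathcal Z$ such that, for all $\mathbf x,\mathbf y,\mathbf z$,
$$g_{ij}(w_1)=g(w_i),\qquad g_{ij}(w_2)=g(w_j).$$
Put $f=q[g_{12},g_{21},g_{13},g_{31},g_{23},g_{32}]\in\mathcal Z$, and write $\mathbf t_i=g(w_i)$. Then
$$f(w_1)=q(\mathbf t_1,\mathbf t_2,\mathbf t_1,\mathbf t_3,\mathbf t_2,\mathbf t_3)\equiv q(\mathbf t_2,\mathbf t_1,\mathbf t_3,\mathbf t_1,\mathbf t_3,\mathbf t_2)=f(w_2).$$
So $f$ is pseudo-Siggers. Since $H^*(f)\le0$, some $\pi$ has $H(f^\pi)\le0$, and $f^\pi\in\mathcal S$ as required. □

Combining this with Theorem 4.2 gives a necessary condition for tractability.

**Corollary 8.5.** *For every finite rational language $\Gamma\subseteq\mathbf\Phi_G$, either $\mathrm{VCSP}(\Gamma)$ is NP-hard, or $\Gamma$ has a fractional polymorphism as in Theorem 8.4.*

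## 9 Conclusions

The Galois connection of [10, 12] extends from finite domains to every countable domain with an oligomorphic group of symmetries. In this setting fractional polymorphisms describe what gadgets can approximate, and that can be strictly more than what they can express. The difference does not affect membership in NP or the ability to pp-construct $K_3$.

Two questions remain. The first is whether finite rational languages with the same fractional polymorphisms are always equivalent under deterministic polynomial-time reductions. Our proof of Theorem 5.6 gives no bound on the size of the approximating gadgets, and gadgets computable in time polynomial in the required precision would suffice. For languages within the scope of the dichotomy conjecture of [8], a positive answer would follow from that conjecture and Theorem 8.3.

The second is to identify the groups for which limits are unnecessary, in the sense that every finite rational language pp-expresses all rational members of its Galois closure. The full symmetric group and the group of increasing bijections of $\mathbb Q$ are natural first cases.
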